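# Efficiency Loss in a Network Resource Allocation Game: The Case of Correlated Bids

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study proportional pricing of a link with convex marginal cost. Johari, Mannor, and Tsitsiklis proved that a Nash equilibrium of this mechanism retains at least $4\sqrt2-5$ of the maximal aggregate surplus. We show that the same constant holds, and is optimal, for all correlated equilibria. For a link of fixed capacity the optimal constant is $3/4$, where $1/2$ was known. We then show that two natural further extensions are false. Both constants fail for coarse correlated equilibria. In networks whose paths have at most $\ell$ links, the worst case efficiency of correlated equilibria is of order $1/\ell$; it is exactly $1/\ell$ when capacities are fixed and $\ell\ge2$.

Proportional pricing [9, 10] is a simple way to share a congested link. Users announce payments, a single price clears the market, and each user obtains the rate that his payment buys. Users who understand their influence on the price distort their bids, and surplus is lost. At a Nash equilibrium, the fraction of the maximal surplus that survives is at least $3/4$ if capacity is fixed [8]. If supply is elastic and marginal cost is convex, it is at least $4\sqrt2-5\approx0.657$ [7]. Both constants are tight.

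These guarantees presume that bids settle at a point where every user knows the price. A correlated equilibrium [2] asks for less: users may act on private, dependent signals, and may face a random price. Such an equilibrium can be worse than every Nash equilibrium of the same game. The proofs in [7, 8] do not cover it, because they linearize each utility function at the equilibrium rate, which is now random. We show that the worst case efficiency loss on a single link is nevertheless unchanged.

The closest work on randomized bids concerns fixed capacity. Syrgkanis and Tardos [14] proved a guarantee of $2-\sqrt3$ for coarse correlated equilibria, and hence for correlated equilibria. Caragiannis and Voudouris [4] raised it to $1/2$. They asked whether coarse correlated equilibria achieve $3/4$, and whether non-pure ones exist; we answer both questions. Christodoulou, Sgouritsa, and Tang [5] extended the factor $1/2$ to subadditive valuations over many resources, and showed that Bayesian equilibria can be arbitrarily inefficient for concave valuations. Other work changes the market, by making suppliers strategic [11] or by altering the allocation rule [3]. We know of no earlier bound for correlated equilibria under elastic supply.

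Our method builds on the local smoothness technique of Roughgarden and Schoppmann [13], in which each player considers an infinitesimal move toward a fixed target. Here the target depends on the player's current bid. Deviations that depend on the current strategy appear in the duality frameworks of Nadav and Roughgarden [12] and Ahunbay [1]. The main task is to find a target that loses nothing in the constant.

Sections 1 and 2 describe the mechanism and the game. Section 3 proves the main theorem and applies it to gradient adjustment of bids. Section 4 treats fixed capacity, Section 5 coarse correlated equilibria, and Section 6 networks. Section 7 lists what remains open.

# 1 Background

There are $R$ users and one link. User $r$ values a rate $d_r$ at $U_r(d_r)$, and the link supplies the rate $s(\mu)$ at price $\mu$.

**Assumption 1** *Each $U_r:[0,\infty)\to[0,\infty)$ is continuous, concave, and nondecreasing.*

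**Assumption 2** *The supply function $s:(0,\infty)\to(0,\infty)$ is concave.*

It follows that $s(\mu)$ is nondecreasing and $s(\mu)/\mu$ is nonincreasing. In particular, each one-sided derivative $s'$ satisfies $0\le\mu s'(\mu)\le s(\mu)$. The link's cost and profit are

$$C(f)=\int_0^\infty (f-s(y))^+\,dy,\qquad \Pi(\mu)=\int_0^\mu s(y)\,dy .$$

They satisfy

$$\Pi(\mu)=\mu s(\mu)-C(s(\mu))=\max_{f\ge0}\,(\mu f-C(f)),\qquad \Pi(\mu)\ge \tfrac12\mu s(\mu). \tag{1}$$

By a *price function* we mean a continuous, convex, strictly increasing $p$ with $p(0)=0$. The model of [7] is the case $s=p^{-1}$, where $C(f)=\int_0^fp$. The model of [8] is the case of constant $s$.

Given bids $\mathbf w\ge0$ with $\mathbf w\ne\mathbf 0$, the price $\mu=\mu(\mathbf w)$ solves $\mu s(\mu)=\sum_rw_r$, and user $r$ receives $d_r=w_r/\mu$. If $\mathbf w=\mathbf 0$, the price and all rates are zero. The payoff of user $r$ is $Q_r(\mathbf w)=U_r(d_r)-w_r$. By (1), the *aggregate surplus* is

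$$S(\mathbf w)=\sum_rU_r(d_r)-C\Big(\sum_rd_r\Big)=\sum_rQ_r(\mathbf w)+\Pi(\mu). \tag{2}$$

Let $S^*$ be the maximum of $\sum_rU_r(x_r)-C(\sum_rx_r)$ over $\mathbf x\ge0$. It is attained, since $C$ is lower semicontinuous and superlinear. Throughout we write

$$\rho=4\sqrt2-5,\qquad L=1-\rho=(2-\sqrt2)^2=0.34314\ldots$$

We use the following theorem only for its tightness statement.

**Theorem 1 (Johari, Mannor, and Tsitsiklis [7, Theorems 8 and 14])** *Let Assumption 1 hold and let $s=p^{-1}$ for a price function $p$. Every Nash equilibrium satisfies $S(\mathbf w)\ge\rho S^*$. No larger constant is valid, even for linear utilities and piecewise linear $p$.*

Subtracting $U_r(0)$ from $U_r$ changes no incentives, and lowers $S$ and $S^*$ by the same nonnegative amount. We therefore assume $U_r(0)=0$ when proving lower bounds.

# 2 The Single Link Game with Correlated Bids

A *correlated equilibrium* is a random bid vector $\mathbf w$ with finite mean such that

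$$\mathbb E\,Q_r(\mathbf w)\ge\mathbb E\,Q_r(\sigma(w_r);\mathbf w_{-r})$$

for every $r$ and every Borel map $\sigma\ge0$ with $\mathbb E\,\sigma(w_r)<\infty$. A *coarse correlated equilibrium* is required to satisfy this only for constant $\sigma$. The expectations are finite, because $Q_r$ is bounded above and is at least $-w_r$. Every Nash equilibrium is a correlated equilibrium.

The first lemma extends Proposition 3 and Lemma 5 of [7] to Assumption 2.

**Lemma 2** *The rate $d_r$ is concave and nondecreasing in $w_r$. At $\mathbf w\neq\mathbf 0$ its one-sided derivatives are*

$$h=\frac1\mu\Big(1-\frac{d_r}{m}\Big),\qquad m=s(\mu)+\mu s'(\mu), \tag{3}$$

*where $s'$ is the derivative on the same side.*

*Proof.* The one-sided derivative of $\mu$ is $1/m$, which gives (3). Let $Z$ be the sum of the other bids, and put $a=s'(\mu)+Z/\mu^2$. Since $d_r=s(\mu)-Z/\mu$, we have $h=a/(d_r+\mu a)\ge0$. As $w_r$ grows, $d_r$ and $\mu$ do not decrease and $a$ does not increase, so $h$ does not increase. The only possible discontinuity of $d_r$ is at $\mathbf w=\mathbf 0$. There $d_r$ takes its least value, so concavity is preserved. □

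Thus $Q_r$ is concave in $w_r$. A *target* for user $r$ is a Borel function $b_r\ge0$ such that $b_r(w)-w$ is bounded above. Define

$$\Delta_r(\mathbf w)=\lim_{\epsilon\downarrow0}\frac{Q_r\big(w_r+\epsilon(b_r(w_r)-w_r);\mathbf w_{-r}\big)-Q_r(\mathbf w)}{\epsilon}\in(-\infty,\infty].$$

**Lemma 3** *For every target, $Q_r(\mathbf w)+\Delta_r(\mathbf w)\ge Q_r(b_r(w_r);\mathbf w_{-r})$. At a correlated equilibrium, $\mathbb E\,\Delta_r\le0$.*

*Proof.* By concavity, the quotient does not decrease as $\epsilon$ decreases from $1$. This gives the first claim. At a correlated equilibrium each quotient is integrable with nonpositive mean, and monotone convergence gives the second. □

The next example shows that correlation can lower the surplus even for $p(f)=f$.

**Example 1** Let $s(\mu)=\mu$. User $0$ has utility $v\min\{d,1\}$ with $v$ large, and 120 other users have utility $3d$. Consider three states.

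| State | Bid of user 0 | Other bids | Price | Surplus |
|---|---|---|---|---|
| 1 | 2 | one user, chosen uniformly, bids 2 | 2 | $v+1$ |
| 2 | 16 | none | 4 | $v-8$ |
| 3 | 16 | all bid 2 | 16 | $v-83$ |

A linear user who bids 2 has marginal payoff $1/8$ in state 1 and negative marginal payoff in state 3. Choose the ratio of these two probabilities so that his conditional marginal payoff is zero. A linear user who bids 0 has marginal payoff $1/2$ in state 1 and $-1/4$ in state 2. Make state 2 twice as likely as state 1, so that he does not want to bid.

User 0 always receives at least 1, and each of his bids yields exactly 1 with positive probability. For large $v$ he therefore gains from no change. By concavity, this is a correlated equilibrium.

At a Nash equilibrium, user 0 receives 1 and, by (3), every other user receives $2\mu(1-\mu/3)^+$. Market clearing determines a unique $\mu$, which lies in $(2,3)$. The surplus is $v+3(\mu-1)-\mu^2/2>v+1$, more than in any of the three states.

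# 3 Efficiency Loss: Elastic Supply

We now state the main result.

**Theorem 4** *Under Assumptions 1 and 2, every correlated equilibrium satisfies*

$$\mathbb E\,S(\mathbf w)\ge(4\sqrt2-5)\,S^* .$$

*No larger constant is valid.*

*Proof.* Tightness follows from Theorem 1. The lower bound is proved in six steps:

1. We reduce the theorem to an inequality for one user.
2. We normalize that inequality and define the target.
3. We verify it when the marginal utility is zero.
4. We reduce the remaining case to two estimates.
5. We prove the estimate for large revenue.
6. We prove the estimate for small revenue.

*Step 1: Reduce to one user.* Steps 2–6 establish the following lemma.

**Lemma 5** *Let $v,X>0$ satisfy $vX>C(X)$. There is a Borel function $k:[0,\infty)\to(0,vX]$ with the following property. Let $\mu>0$, $0\le w\le\mu s(\mu)$, and $d=w/\mu$, and define $m,h$ by (3) using either one-sided derivative. Then, for all $g\ge0$,*

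$$X(v-g)^++g\Big(\frac{d^2}m+k(w)h\Big)-k(w)+\Pi(\mu)\ \ge\ \rho\,(vX-C(X)). \tag{4}$$

Note that $k$ depends on the bid $w$, which the user knows, but not on $\mu$ or $g$.

Let $\mathbf x$ be an optimal allocation and put $X=\sum_rx_r$. If $x_r>0$, put $\theta_r=x_r/X$ and $v_r=U_r(x_r)/x_r$; otherwise put $\theta_r=0$. Call $r$ *active* if $x_r>0$ and $v_rX>C(X)$. An active user is given the target $b_r=\theta_rk_r$, where $k_r$ comes from Lemma 5 for $(v_r,X)$. Every other user is given the target $0$. We claim that, for all $\mathbf w$,

$$Q_r+\Delta_r+\theta_r\Pi(\mu)\ge\rho\,\big(U_r(x_r)-\theta_rC(X)\big). \tag{5}$$

For an inactive user, the left side is nonnegative by Lemma 3 and the right side is nonpositive.

Let $r$ be active. If $\mathbf w=\mathbf 0$, a small bid buys rate at a price tending to zero, so $\Delta_r=\infty$. Likewise $\Delta_r=\infty$ if $w_r=0$ and $U_r'(0)=\infty$. In all other cases $\Delta_r=(b_r-w_r)(gh-1)$ for a supergradient $g\ge0$ of $U_r$ at $d_r$. Since $w_rh=d_r-d_r^2/m$,

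$$Q_r+\Delta_r=U_r(d_r)-gd_r+g\,d_r^2/m+b_r(gh-1). \tag{6}$$

The supergradient inequality, applied at $0$ and at $x_r$, gives $U_r(d_r)-gd_r\ge x_r(v_r-g)^+$. Because $\theta_r\le1$, the left side of (5) is at least $\theta_r$ times the left side of (4). This proves (5).

Summing (5) and using (2), we obtain

$$S(\mathbf w)+\sum_r\Delta_r(\mathbf w)\ge\rho S^*\qquad\text{for all }\mathbf w. \tag{7}$$

The theorem now follows from Lemma 3.

*Step 2: Normalize and define $k$.* If $X>s(v)$, replace $X$ by $s(v)$. This does not raise the left side of (4), and by (1) it does not lower the right side. So assume $X\le s(v)$.

Put $\tilde s=\min\{s,X\}$ and $\tilde\Pi(\mu)=\int_0^\mu\tilde s$. Then $\tilde\Pi(v)=vX-C(X)$. Choose units of price and rate so that $v=1$ and $\tilde\Pi(1)=1$. The right side of (4) is now $\rho$. Since $\tilde s$ satisfies Assumption 2 and $\tilde s(1)=X$, we have $1\le X\le2$. Also,

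$$\tilde\Pi(y)\ge1-X(1-y)\quad(y\le1),\qquad \tilde\Pi(y)\ge y\quad(y\ge1).$$

Define

$$K_0=\sup_{0<y<1}\frac{y}{1-y}\big(\rho-\tilde\Pi(y)\big)>0,\qquad K=\max\{K_0,1/4\},$$

$$k(w)=\begin{cases}\min\{K+w,\,2L\},&w<K_0;\\ K_0,&w\ge K_0.\end{cases}$$

The arithmetic-geometric mean inequality gives

$$Ay-\frac{By}{1-y}\le(\sqrt A-\sqrt B)^2\qquad(A,B\ge0,\ 0<y<1). \tag{8}$$

Hence

$$K_0\le(\sqrt X-\sqrt L)^2\le(\sqrt2-\sqrt L)^2=2L. \tag{9}$$

In particular, $K\le2L$ and $0<k\le2L<X$. Moreover,

$$\kappa(1/\mu-1)+\tilde\Pi(\mu)\ge\rho\qquad(K_0\le\kappa\le1,\ \mu>0). \tag{10}$$

For $\mu<1$ this is the definition of $K_0$. For $\mu\ge1$ the left side is at least $1/\mu-1+\mu\ge1$.

The left side of (4) is affine in $g$ on $[0,1]$ and nondecreasing on $[1,\infty)$. It is therefore enough to treat $g=0$ and $g=1$.

*Step 3: Verify (4) for $g=0$.* By (1), $\Pi(\mu)\ge w/2$, so it suffices to show

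$$k(w)-w/2\le X-1+L. \tag{11}$$

If $X\ge1+L$, this follows from $k\le2L$. Otherwise $X<4L$, and (9) gives both $K_0<L$ and

$$K_0\le X-2\sqrt L+L=X-1+L/2.$$

In both cases of the definition of $k$, we have $k(w)-w/2\le K+K_0/2$. If $K=K_0$, the two bounds on $K_0$ yield (11). If $K=1/4$, then $K+K_0/2\le(1+L)/4+(X-1)/2$, and (11) follows from $L>1/3$.

*Step 4: Reduce the case $g=1$ to two estimates.* Put $\phi=k(w)-w$. For $g=1$ the left side of (4) equals

$$E(\phi,w)\triangleq(\phi+w)\Big(\frac1\mu-1\Big)-\frac{\phi w}{\mu^2m}+\Pi(\mu).$$

If $w\ge K_0$, then $\phi\le0$ and $\phi+w=K_0$, so (10) applies.

Assume from now on that $w<K_0$, so that $\phi=\min\{K,2L-w\}>0$. We can also write $E(\phi,w)=d+\phi h-k(w)+\Pi(\mu)$. Hence Step 3 settles the case $d>X$.

We are left with $w\le\mu\tilde s(\mu)$. Replacing $s$ by $\tilde s$, and $s'$ by the right derivative of $\tilde s$, increases neither $m$ nor $\Pi(\mu)$. It therefore does not increase $E(\phi,w)$. We make this replacement and drop the tildes. Write $W=\mu s(\mu)\ge w$ for the revenue. The two estimates are:

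**(A)** If $W\ge L$, then $E(L,L)\ge\rho$.

**(B)** If $W<L$ and $1/4\le\varphi\le K$, then $E(\varphi,W)\ge\rho$.

To see that they suffice, we use two facts. First, $E(K,\cdot)$ is affine, and $E(K,0)\ge\rho$ by (10). Second, $z\mapsto E(2L-z,z)$ is a convex quadratic with minimum at $z=L$.

Suppose $W\ge L$. By (A), $E(2L-z,z)\ge\rho$ for all $z$. This covers $\phi=2L-w$. It also gives $E(K,2L-K)\ge\rho$, and interpolation on $[0,2L-K]$ covers $\phi=K$.

Suppose $W<L$. If $\phi=K$, use (B) and interpolate on $[0,W]$. If $\phi=2L-w\le K$, then $E(\phi,w)\ge E(2L-W,W)$, and (B) applies because $L<2L-W\le K$.

If $\mu\ge1$, then $W\ge1$ and $m\ge1$. Only (A) is at issue, and $E(L,L)\ge1-L^2\ge\rho$. So let $\mu<1$, and put

$$\tau=\frac{1-\mu}\mu,\qquad u=\tau W,\qquad \delta=\int_\mu^1(s(y)-s(\mu))\,dy,$$

$$e=\frac{2\delta}{\tau^2W},\qquad D=1+2\tau+e\tau^2 .$$

Concavity gives $\delta\le s'(\mu)(1-\mu)^2/2$. Thus $0\le e\le\mu s'(\mu)/s(\mu)\le1$ and $m\ge(1+e)s(\mu)$. Next, $1-\Pi(\mu)=u+\delta=W(D-1)/2$. So (1) gives

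$$u+\delta\le1-W/2,\qquad\text{or equivalently}\qquad WD\le2. \tag{12}$$

For $\varphi,z\ge0$ we conclude that

$$E(\varphi,z)-\rho\ \ge\ L+(\varphi+z)\tau-\frac{\varphi z(1+\tau)}{W(1+e)}-\frac{W(D-1)}2 . \tag{13}$$

*Step 5: Prove (A).* Here $L\le W\le2/D$, so $D\le2/L<6$. Put $\varphi=z=L$. For fixed $\tau$ and $e$, the right side of (13) is concave in $W$, so we check the two endpoints.

At $W=L$ it equals

$$Le\Big(\frac{1+\tau}{1+e}-\frac{\tau^2}2\Big).$$

This is nonnegative if $\tau\le1$. If $\tau>1$, then $D<6$ gives $\tau<3$ and $e\tau^2<5-2\tau$. Hence $(1+e)\tau^2-2(1+\tau)<(\tau-1)(\tau-3)<0$, as needed.

At $W=2/D$, put $n=(1+e)\tau^2$. Using $LD(D+1)-2(D-1)=L(D-1-\sqrt2)^2$, the right side of (13) becomes

$$\frac{L(2-LD)(D-1-\sqrt2)^2}{4D}+\frac{Le}{4(1+e)}\Big(LD(n+2+2\tau)-4n\Big).$$

The first term is nonnegative. Since $L>1/3$, it remains to show that

$$G\triangleq D(n+2+2\tau)-12n\ge0 .$$

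Hold $D$ fixed and substitute $n=D-1-2\tau+\tau^2$. Then $G$ is a quadratic in $\tau$ with leading coefficient $D-12<0$. The constraint $0\le e\le1$ confines $\tau$ to $[\sqrt D-1,(D-1)/2]$, whose endpoints correspond to $e=1$ and $e=0$. At these endpoints, respectively,

$$G=2(1+\tau)^2(1+\tau+\tau^2)-24\tau^2,\qquad G=2+\tau(2\tau-3)(\tau-2).$$

The first is nonnegative because $(1+\tau)^2\ge4\tau$ and $1+\tau+\tau^2\ge3\tau$. In the second, the product is negative only for $3/2<\tau<2$, and there it is at least $-1/4$. This proves (A).

*Step 6: Prove (B).* Put $t=e\tau=2\delta/u$. With $z=W$, inequality (13) reads

$$E(\varphi,W)-\rho\ge L+\varphi\,\frac{t-1}{1+e}-\delta. \tag{14}$$

Suppose first that $t\ge1$. By (12), $\delta\le e\tau^2/D=t^2/(t^2+2t+e)$. So the right side of (14) is at least

$$\frac13+\frac{t-1}{4(1+e)}-\frac{t^2}{t^2+2t+e}.$$

Multiply by $12(1+e)(t^2+2t+e)$ and put $\zeta=t-1\ge0$. The result is

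$$(2e-\zeta)^2+(1-e)(3\zeta^3+3\zeta^2+\zeta)+e\,(3\zeta^3-5\zeta^2+4).$$

It is nonnegative, because $\frac32\zeta^3+\frac32\zeta^3+4\ge3\cdot9^{1/3}\zeta^2\ge6\zeta^2$.

Suppose now that $t<1$. By (12),

$$\delta\le\Big(1-\frac W2\Big)\frac t{2+t}\le\Big(1-\frac W2\Big)\frac{1+8t}{25}, \tag{15}$$

where the second inequality reduces to $(2t-1)^2\ge0$. We first show that

$$K\le0.26+Wt/2. \tag{16}$$

Fix $y\in(0,1)$ and let $\lambda=(y-\mu)/(1-\mu)$. The integral $\int_\mu^y(s(x)-s(\mu))\,dx$ is at least $\lambda^2\delta$ if $y\ge\mu$, by concavity. It is nonnegative if $y<\mu$. In both cases it is at least $(\lambda-1/4)\delta$. Therefore

$$1-\Pi(y)\le s(\mu)(1-y)+(1-\lambda)\delta+\frac\delta4=\frac{u+\delta}{1-\mu}(1-y)+\frac\delta4 .$$

Furthermore, $(u+\delta)/(1-\mu)=u+\delta+W(1+t/2)$. Using (12) and (15), we get

$$\frac y{1-y}(\rho-\Pi(y))\le Ay-\frac{By}{1-y},$$

where

$$A=1+\frac{W(1+t)}2,\qquad B=L-\Big(1-\frac W2\Big)\frac{1+8t}{100}.$$

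The quantities $A$, $B$, and $0.26+Wt/2$ are affine in each of $W\in[0,L]$ and $t\in[0,1]$. It therefore suffices to bound $Ay-By/(1-y)$ at the four corners, which we do by (8).

| $(W,t)$ | $\sqrt A$ | $\sqrt B$ | $(\sqrt A-\sqrt B)^2$ | $0.26+Wt/2$ |
|---|---|---|---|---|
| $(0,0)$, $(0,1)$ | $1$ | $>0.5$ | $<0.25$ | $0.26$ |
| $(L,0)$ | $<1.083$ | $>0.578$ | $<0.256$ | $0.26$ |
| $(L,1)$ | $<1.16$ | $>0.51$ | $<0.423$ | $>0.43$ |

This proves (16).

Since $u\le1$, we have $e=tW/u\ge tW$. Thus $K/(1+e)\le0.26+Wt/4$. Together with the first inequality in (15), this gives

$$\varphi\,\frac{1-t}{1+e}+\delta\le0.26(1-t)+\frac t{2+t}+\frac{Wt}4\Big(1-t-\frac2{2+t}\Big).$$

The last term is nonpositive. The first two sum to

$$1.78-\Big(0.26(2+t)+\frac2{2+t}\Big)\le1.78-2\sqrt{0.52}<0.34<L .$$

So the right side of (14) is positive. This proves (B), Lemma 5, and the theorem. □

The effect of strategic behavior in a dynamic setting is left open in [7]. Inequality (7) holds at every bid vector, so it gives an answer for gradient adjustment, whether or not the bids converge. The argument is of the Lyapunov type used in [1].

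**Corollary 6** *In addition to Assumptions 1 and 2, let $s$ and the $U_r$ be differentiable, with $U_r'(0)<\infty$. Let $\mathbf w(t)\ge0$ be an absolutely continuous trajectory that avoids $\mathbf 0$. Suppose that, for constants $\gamma_r>0$ and almost every $t$,*

$$\dot w_r=\gamma_r\frac{\partial Q_r}{\partial w_r}\ \text{ if }w_r>0,\qquad \dot w_r=\gamma_r\Big(\frac{\partial Q_r}{\partial w_r}\Big)^+\ \text{ if }w_r=0.$$

*Then, for any optimal allocation $\mathbf x$ and any $T>0$,*

$$\frac1T\int_0^TS(\mathbf w(t))\,dt\ge\rho S^*-\frac1T\sum_r\frac{U_r(x_r)^2+w_r(0)^2}{2\gamma_r}.$$

*Proof.* The targets of Step 1 satisfy $0\le b_r\le U_r(x_r)$. Almost everywhere we have $\gamma_r\Delta_r\le(b_r(w_r)-w_r)\dot w_r$. Hence

$$\gamma_r\int_0^T\Delta_r\,dt\le\int_{w_r(0)}^{w_r(T)}(b_r(z)-z)\,dz\le\frac{U_r(x_r)^2+w_r(0)^2}2 .$$

Now integrate (7). □

# 4 Efficiency Loss: Inelastic Supply

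For a fixed capacity the target can be taken affine, and the proof is short.

**Theorem 7** *Let Assumption 1 hold and let $s\equiv c$. Every correlated equilibrium satisfies $\mathbb E\,S(\mathbf w)\ge\frac34S^*$, and no larger constant is valid.*

*Proof.* Let $\psi>0$, $k=w+c\psi$, and $\xi=d/c\in[0,1]$. Since $m=c$ and $\Pi(\mu)=c\mu$,

$$\begin{aligned}\frac1c\Big[g\Big(\frac{d^2}m+kh\Big)-k+\Pi(\mu)\Big]&=\xi g+(1-\xi)\Big(\frac{g\psi}\mu+\mu\Big)-\psi\\&\ge\min\{g,2\sqrt{g\psi}\}-\psi .\end{aligned} \tag{17}$$

For $\psi=v/4$ this is at least $\min\{g,v\}-v/4$. Thus (4) holds with $X=c$ and with $3/4$ in place of $\rho$. Some optimal allocation uses the whole capacity, so Step 1 gives the bound. Tightness follows from [8], where Nash equilibria with linear utilities are shown to approach the ratio $3/4$. □

# 5 Correlated vs. Coarse Correlated Equilibria

It is natural to ask whether Theorems 4 and 7 hold for coarse correlated equilibria, the notion associated with no-regret learning [6]. Neither does. In both examples below, a rare favorable state compensates the most valuable user for a poor share in the usual state.

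**Theorem 8** *Let $\delta>0$.*

1. *There are linear utilities, a piecewise linear price function, and a coarse correlated equilibrium with $\mathbb E\,S\le(0.64+\delta)S^*$.*
2. *For $s\equiv1$, there are utilities satisfying Assumption 1 and a coarse correlated equilibrium with $\mathbb E\,S=0.7085\,S^*$.*

*In both cases $S^*>0$.*

*Proof.* (1) Start with $s(\mu)=\min\{2\mu,1\}$. A total bid $W$ then gives the price $\max\{\sqrt{W/2},W\}$. User 0 has utility $d$, and $n$ small users have utility $(1/2+0.135/n)d$. The bids are as follows.

- With probability $0.1$, user 0 bids $1/2$ and the others bid $0$.
- With probability $0.9$, user 0 bids $0.2$ and each small user bids $0.3/n$.

The price is always $1/2$. We have $S^*=\Pi(1)=3/4$ and $\mathbb E\,S=0.48+O(1/n)$.

User 0 has expected payoff $0.23$. Since $0.1\sqrt{2b}\le0.036+5b/36$, a constant bid $b$ gives him at most

$$0.1\sqrt{2b}+\frac{0.9b}{b+0.3}-b\le0.036+\Big(\sqrt{0.9}-\sqrt{31/120}\Big)^2=0.036+\frac{139}{120}-\sqrt{0.93}.$$

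This is less than $0.23$, because $\sqrt{0.93}>0.96434$.

A small user has expected payoff $0.0729/n^2$. Suppose he always bids $\beta/n$. If $\beta\ge1$, the price exceeds his marginal utility in both states. If $\beta\le1$, the price is $1/2+\beta/n$ in the first state, and at least $1/2+(\beta-0.3)/(2n)-O(n^{-2})$ in the second. Uniformly in $\beta\in[0,1]$, his payoff is then at most

$$\frac{0.54\beta-1.1\beta^2}{n^2}+O(n^{-3})\le\frac{0.067}{n^2}+O(n^{-3}).$$

For large $n$, all equilibrium inequalities therefore hold with a positive margin.

Fix such an $n$, and replace $s$ by $\min\{2\mu,1+\epsilon(\mu-1/2)\}$, which is the inverse of a price function. The equilibrium outcomes are unchanged, and $S^*$ does not decrease. Bids $b>2$ still lose money, since they buy at most $\sqrt{2b}$. For $b\le2$ the deviation payoffs converge uniformly as $\epsilon\to0$. So the equilibrium persists for small $\epsilon$.

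(2) User 0 has utility $d$, and $n$ small users have utility $\frac12\min\{d,0.64/n\}$. The small users submit equal bids.

- With probability $0.1$, the total bid is $\eta>0$ and user 0 has the share $0.93$.
- With probability $0.9$, the total bid is $0.45$ and user 0 has the share $0.36$.

Then $S^*=1$ and $\mathbb E\,S=0.1\cdot0.965+0.9\cdot0.68=0.7085$.

User 0 has expected payoff $0.2712-O(\eta)$. A constant bid gives him at most

$$0.1+\max_{b\ge0}\Big(\frac{0.9b}{b+0.288}-b\Big)=0.1+(\sqrt{0.9}-\sqrt{0.288})^2<0.27 .$$

A small user has expected payoff $(0.0323-O(\eta))/n$. With $Z=0.45(1-0.64/n)$, a constant bid $b$ gives him at most

$$\frac{0.032}n+0.45\min\Big\{\frac bZ,\frac{0.64}n\Big\}-b\le\frac{0.032}n+O(n^{-2}).$$

Take $n$ large and $\eta$ small. □

Part (2) answers the two questions of [4] mentioned in the introduction: non-pure coarse correlated equilibria exist, and they can fall below $3/4$.

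# 6 Networks with Bounded Path Length

We use the network game of [7, Section 5]. Each link $j$ has a supply function $s_j$ satisfying Assumption 2, with cost $C_j$ and profit $\Pi_j$. A path $q$ is a nonempty set of at most $\ell$ links. It belongs to one user $r$, and we write $q\in r$.

User $r$ bids $w_{jr}$ at each link, and receives there the rate $d_{jr}$ given by the single link mechanism. Let $F_r(\mathbf d_r)$ be the largest total flow on his paths that these rates can carry. His utility is $V_r(\mathbf d_r)=U_r(F_r(\mathbf d_r))$, where $U_r$ satisfies Assumption 1. His payoff is $Q_r=V_r-\sum_jw_{jr}$, and the aggregate surplus is $S=\sum_rQ_r+\sum_j\Pi_j(\mu_j)$. The benchmark $S^*$ is the maximum of utility minus cost over path flows.

By linear programming duality, $F_r$ is a minimum of finitely many linear functions with nonnegative coefficients. Thus $Q_r$ is concave in $\mathbf w_r$, and the definitions of Section 2 and Lemma 3 carry over to vector bids.

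Nash equilibria of this game retain the fraction $\rho$ for every $\ell$ when the links have price functions [7, Theorem 14]. For correlated equilibria the path length matters.

**Theorem 9** *Let $\mathbf w$ be a correlated equilibrium of the network game.*

1. *If $\ell=1$, then $\mathbb E\,S\ge\rho S^*$.*
2. *If all capacities are fixed, then $\mathbb E\,S\ge\frac34S^*$ for $\ell=1$, and $\mathbb E\,S\ge S^*/\ell$ for $\ell\ge2$.*

*All these constants are optimal.*

*Proof.* Fix optimal path flows $y_q$. Let $x_r$ be the total flow of user $r$, let $x_{jr}$ be his flow through link $j$, and let $X_j=\sum_rx_{jr}$. On paths with $y_q>0$, put

$$v_r=\frac{U_r(x_r)}{x_r},\qquad a_j=\frac{C_j(X_j)}{X_j},\qquad \pi_q=v_r-\sum_{j\in q}a_j .$$

Then $S^*=\sum_qy_q\pi_q$. Deleting flow cannot lower any $v_r$ or raise any $a_j$, so we may assume that $\pi_q>0$ on every used path. Below, sums over paths run over used paths only. In part (2) we enlarge $X_j$ to the capacity of link $j$, which leaves $a_j=0$.

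If $x_{jr}>0$, put $\theta_{jr}=x_{jr}/X_j$ and give user $r$ the target $b_{jr}=\theta_{jr}k_{jr}(w_{jr})$ at link $j$. Otherwise put $\theta_{jr}=b_{jr}=0$. In part (1), $k_{jr}$ comes from Lemma 5 for $(v_r,X_j)$. In part (2), $k_{jr}(w)=w+X_j\psi$, where $\psi=v_r/4$ if $\ell=1$ and $\psi=v_r/\ell^2$ otherwise. Let $\gamma$ be the claimed constant. As in Step 1, it suffices to prove

$$Q_r+\Delta_r+\sum_j\theta_{jr}\Pi_j\ge\gamma\sum_{q\in r}y_q\pi_q . \tag{18}$$

If $x_r=0$, this follows from Lemma 3. Otherwise the target yields positive flow. Hence $\Delta_r=\infty$ if $F_r(\mathbf d_r)=0$ and $U_r'(0)=\infty$. Exclude this case, and suppress the index $r$ on $v$ and on the link variables. The chain rule for one-sided derivatives gives

$$\Delta_r\ge\sum_j(b_j-w_j)(g_jh_j-1)$$

for some supergradient $\mathbf g\ge0$ of $V_r$ at $\mathbf d_r$. Here a link with $\mu_j=0$ is omitted if $b_j=0$. If $\mu_j=0$ and $b_j>0$, the true slope $h_j$ is infinite. By monotonicity of $V_r$ we may use $h_j=X_j/k_j$ instead, and we read $d_j^2/m_j$ as $0$.

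Let $G_q=\sum_{j\in q}g_j$. Apply the supergradient inequality at the link loads of those flows $y_q$, $q\in r$, with $G_q<v$. This gives

$$V_r(\mathbf d_r)-\mathbf g\cdot\mathbf d_r\ge\sum_{q\in r}y_q(v-G_q)^+.$$

By the computation in (6), the left side of (18) is at least

$$\sum_{q\in r}y_q\Big[(v-G_q)^++\sum_{j\in q}\Gamma_j\Big],\qquad \Gamma_j=\frac{g_j(d_j^2/m_j+k_jh_j)-k_j+\Pi_j}{X_j}.$$

In part (1) each bracket is at least $\rho\pi_q$. This follows from Lemma 5 if $\mu_j>0$, and from (11) at $w=0$ if $\mu_j=0$.

In part (2) we have $\Gamma_j\ge\min\{g_j,2\sqrt{g_j\psi}\}-\psi$, by (17) if $\mu_j>0$ and directly if $\mu_j=0$. For $\ell=1$ each bracket is then at least $3v/4$. For $\ell\ge2$ we get $\Gamma_j\ge(2/\ell)\min\{g_j,v\}-v/\ell^2$, so each bracket is at least

$$(v-G_q)^++\frac2\ell\min\{G_q,v\}-\frac v\ell\ge\frac v\ell .$$

This proves (18).

For $\ell=1$, optimality follows from Theorems 4 and 7. For $\ell\ge2$, take $\ell$ links of unit capacity, and let every user have the single path consisting of all of them. User 0 has utility $d$ and bids nothing. There are $N$ other users with utility $\alpha d$, where

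$$\alpha=\frac{1/\ell+(\ell-1)\eta}{1-1/N}.$$

One link is drawn uniformly. The $N$ users bid equally, making its price $1/\ell$ and every other price $\eta>0$.

By Lemma 2, the payment needed for a given rate is convex in that rate, with marginal payment $1/h=\mu/(1-d/m)$ at each link. For each of the $N$ users these marginal payments sum to $\alpha$. So these users play best responses in every state. If user 0 bids $\mathbf b$, his rate is at most $\ell b_j$ when link $j$ is drawn. His expected utility is then at most his payment $\sum_jb_j$. We thus have a correlated equilibrium. Its surplus $\alpha$ tends to $1/\ell$ as $N\to\infty$ and $\eta\to0$, while $S^*\ge1$. □

The example exploits uncertainty about the prices of complementary resources, as does the Bayesian inefficiency result of [5]. It also uses the fact that a fixed capacity does not determine the price. Strictly increasing price functions remove this freedom, but the order of the worst case stays the same.

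**Theorem 10** *Every coarse correlated equilibrium of the network game satisfies $\mathbb E\,S\ge S^*/(3\ell)$. Conversely, for each even $\ell\ge4$ and each $\delta>0$, some network with piecewise linear price functions has a correlated equilibrium with $\mathbb E\,S\le(2/\ell+\delta)S^*$ and $S^*>0$.*

*Proof.* The lower bound is a smoothness argument in the manner of [14]. Keep the notation $y_q,X_j,v_r,a_j,\pi_q,\theta_{jr}$, with $X_j$ the optimal load. For a used path $q\in r$, put

$$\tau_{jq}=a_j+\frac{\pi_q}\ell,\qquad\beta_q=\frac{2\pi_q}{9\ell v_r}.$$

Note that $\sum_{j\in q}\tau_{jq}\le v_r$. Let user $r$ deviate to the constant bids $b_j=\sum_{q\in r:\,j\in q}y_q\beta_q\tau_{jq}$. Write $\mu_j'$ for the resulting prices, and put $z_q=\max_{j\in q}\mu_j'/\tau_{jq}$.

He can then send $y_q\min\{1,\beta_q/z_q\}$ on all his used paths simultaneously. By concavity, each unit of this flow is worth at least $v_r$. By (1),

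$$\theta_{jr}\Pi_j(\mu_j)\ge\tfrac12\theta_{jr}\,\mu_j's_j(\mu_j')-\tfrac12b_j .$$

Concavity of $s_j$ gives $\Pi_j(\tau)\le\tau s_j(\tau/2)$ and $s_j(z\tau)\ge\min\{1,2z\}s_j(\tau/2)$. Also $\Pi_j(\tau_{jq})\ge X_j\pi_q/\ell$, by (1). At a link attaining $z_q$ we therefore have

$$\mu_j's_j(\mu_j')\ge\min\{z_q,2z_q^2\}\,X_j\pi_q/\ell .$$

Combining these estimates,

$$Q_r(\mathbf b;\mathbf w_{-r})+\sum_j\theta_{jr}\Pi_j(\mu_j)\ge\sum_{q\in r}\frac{y_q\pi_q}\ell\Big[\min\Big\{1,\frac2{9z_q}\Big\}+\min\Big\{\frac{z_q}2,z_q^2\Big\}-\frac13\Big].$$

Each bracket is at least $1/3$, since $\frac2{9z}+\frac z2\ge\frac23$ and $\frac2{9z}+z^2\ge3^{-1/3}>\frac23$. Taking expectations and summing over $r$ proves the lower bound.

For the converse, take $\ell$ *main* links, grouped in pairs $\{j,\bar j\}$. For each main link $j$, add an *auxiliary* link $j^*$. Let $\epsilon>0$ be small. The price functions are piecewise linear, with the last piece extended, through the following points (rate, price):

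- main links: $(0,0)$, $(1,\epsilon)$, $(1+\epsilon,1)$;
- auxiliary links: $(0,0)$, $(11\epsilon,\epsilon)$, $(12\epsilon,0.7)$.

Every user has one path.

- User 0 uses all main links, has utility $\ell d$, and bids nothing.
- Each of $N$ *filler* users uses all main links and always sends $\bar d=(1-21\epsilon)/N$. His utility is $\alpha\min\{d,\bar d\}$, where $\alpha=(2+\ell\epsilon)/(1-1/N)$.
- For each main link $j$, user $A_j$ has path $\{j^*,j,\bar j\}$ and utility $\alpha_A\min\{d,11\epsilon\}$.
- For each main link $j$, user $B_j$ has path $\{j^*,j\}$ and utility $\alpha_Bd$.

One pair, drawn uniformly, is *on*, and the other pairs are *off*. Each user bids his rate times the price at every link of his path, according to the following table.

| Pair of $j$ | Rate of $A_j$ | Rate of $B_j$ | Load, price at $j$ | Load, price at $j^*$ |
|---|---|---|---|---|
| off | $9\epsilon$ | $3\epsilon$ | $1,\ \epsilon$ | $12\epsilon,\ 0.7$ |
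| on | $11\epsilon$ | $0$ | $1+\epsilon,\ 1$ | $11\epsilon,\ \epsilon$ |

Define $\alpha_A$ and $\alpha_B$ to be the total right marginal payments of $A_j$ and $B_j$ in the off state. Both users then play best responses in that state. There $m=(13+o(1))\epsilon$ at $j^*$, so as $\epsilon\to0$,

$$\alpha_A\to\frac{0.7}{1-9/13}=2.275,\qquad\alpha_B\to\frac{0.7}{1-3/13}=0.91 .$$

In the on state, $A_j$ has no use for more rate, and his left marginal payment is $2+o(1)<\alpha_A$. User $B_j$ faces the total price $1+\epsilon>\alpha_B$. In every state a filler user has no use for more rate, and his left marginal payment is at most $\alpha$. Thus, for small $\epsilon$, all these users always play best responses.

If user 0 bids $\mathbf b$, his rate is at most $(b_j+b_{\bar j})/2$ when $\{j,\bar j\}$ is on. His expected utility is therefore at most his payment. We thus have a correlated equilibrium. Its surplus is at most $\alpha+O(\ell\epsilon)$, while giving user 0 a unit rate shows that $S^*\ge\ell(1-\epsilon/2)$. Now let $N\to\infty$ and $\epsilon\to0$. □

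# 7 Conclusion

On a single link, and on parallel links, correlated equilibria have exactly the worst case efficiency of Nash equilibria: $4\sqrt2-5$ for convex marginal costs and $3/4$ for fixed capacities. These guarantees extend neither to coarse correlated equilibria nor to networks with long paths.

We have not found the exact constant for coarse correlated equilibria on one link. It lies between $1/3$ and $0.64$ for elastic supply and, using [4], between $1/2$ and $0.7085$ for fixed capacity. For correlated equilibria in networks with elastic supply we have determined the order $1/\ell$, but not its coefficient.
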